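\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\subjclass{Primary: 37B20; Secondary: 37C45, 37D25}
\keywords{return time, Lyapunov exponents, local entropy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\ls{{\lambda^s}}
\def\lu{{\lambda^u}}
\def\Ls{{\Lambda^s}}
\def\Lu{{\Lambda^u}}
\def\e{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Recurrence and Lyapunov exponents without charts]
{Recurrence and Lyapunov exponents without charts or specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two inequalities of Saussol, Troubetzkoy and
Vaienti relating the return time of a small ball to the Lyapunov exponents of
a diffeomorphism. It yields the lower bound for $C^1$ maps and the upper bound
with no specification hypothesis.
\end{abstract}
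\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a compact manifold $M$, preserving an ergodic
probability measure $\mu$. The first return time of a set $A\subset M$ is
$$
\tau(A):=\inf\{k>0\colon f^k(A)\cap A\neq\emptyset\}.
$$
Saussol, Troubetzkoy and Vaienti \cite{stv} proved that, for $f$ of class
$C^{1+\alpha}$, the return time of a typical ball satisfies
\begin{equation}\label{main}
\frac1\Lu-\frac1\Ls\le\liminf_{r\to0}\frac{\tau(B(x,r))}{\log 1/r},
\qquad
\limsup_{r\to0}\frac{\tau(B(x,r))}{\log 1/r}\le\frac1\lu-\frac1\ls .
\end{equation}
Here $\Ls$ and $\Lu$ are the extreme Lyapunov exponents, while $\ls<0<\lu$ are
the exponents nearest to zero. The two inequalities have different hypotheses
and different histories.
\begin{itemize}
\item {\it The lower bound} assumes positive entropy. In \cite{stv} one takes a
partition with thin boundary \cite{bs}, and uses Lyapunov charts and the
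Borel--Cantelli lemma to fit the ball inside a two-sided cylinder. One then
applies a theorem on return times of such cylinders \cite{acs}, which extends
the one-sided result of \cite{stv0}. One-sided analogues for Bowen balls were
proved by Varandas \cite{v} and by Haydn and Yang \cite{hy}, using partitions
and a count of nearby itineraries. Varandas combined his with Lyapunov charts
to treat expanding measures.
\item {\it The upper bound} assumes that $\mu$ is hyperbolic and has a
nonuniform specification property. Lyapunov charts show that the periodic
point given by this property lies in the ball. Oliveira and Tian \cite{ot}
later deduced the property for every ergodic hyperbolic measure from Katok's
shadowing lemma, so the hypothesis can be dropped.
\end{itemize}

In this paper we prove \eqref{main}, in the stronger form due to \cite{ot},
directly from the classical ergodic theorems and Brouwer's fixed point theorem.
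We need no Lyapunov charts, partitions or invariant manifolds, and we produce
no periodic points. No earlier result on return times of balls or cylinders is
used.

Two observations shorten the argument. First, if $B(x,r)$ returns at time $k$,
then the orbit of $x$ itself is nearly $k$-periodic on a long interval
$[-m,n]$. Positive entropy already forbids a near repetition of length
$\theta k$ at the left end of this interval, for any fixed $\theta>0$. Thus a
one-sided count over a single period gives the two-sided bound. Second, to make
a ball return it is enough to join the future of its center to the past of its
center, once. We choose $n$ and $m$ so that $f^nx$ and $f^{-m}x$ belong to the
same small set, and there is then no gap for specification to bridge.

The individual techniques have precedents. Proposition~\ref{growth} measures
expansion on Bowen balls, an idea of Kifer \cite{kif}. Proposition~\ref{repeat}
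is a metric form of the count in \cite{stv0}, where a periodic word is
determined by its first period. Proposition~\ref{join} is a familiar
consequence of Pesin's stable manifold theorem \cite{p}; we prove it by
Perron's method \cite{per}, as used for shadowing in \cite{pal}. The way we
choose visiting times appears in \cite{k} and \cite{ot}. What we add is the
route through these facts. It also shows that the lower bound requires only
$C^1$ regularity.

The last section, which is not needed for diffeomorphisms, treats the maps with
singularities mentioned in \cite{stv}.

\section{Basic definitions and estimates}

Until Section~\ref{sing}, $f$ is a $C^1$ diffeomorphism of a compact Riemannian
manifold $M$, and $\mu$ is an ergodic $f$-invariant probability measure of
entropy $h$. We write $\Lu$ and $\Ls$ for its largest and smallest exponents,
$\lu$ for the smallest positive one and $\ls$ for the largest negative one. If
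there is no exponent of the required sign we put $\lu=+\infty$ or
$\ls=-\infty$. The measure is \emph{hyperbolic} if no exponent is zero. The
Bowen balls are
$$
B_n(x,\delta):=\{y\colon d(f^jx,f^jy)<\delta\text{ for }0\le j<n\},
\qquad B_0(x,\delta):=M.
$$
We use the following classical results.

\smallskip
{\it i)} (Birkhoff) If $\mu(A)>0$, then for a.e.\ $x$ the number of visits to
$A$ up to time $t$ is $\mu(A)t+o(t)$, under both $f$ and $f^{-1}$. Hence for
every $\e>0$ and all large $t$ there are integers $n,m\in[t,(1+\e)t]$ with
$f^nx\in A$ and $f^{-m}x\in A$.

{\it ii)} (Kingman \cite{kin}) If the $\phi_n$ are integrable and
$\phi_{n+p}\le\phi_n+\phi_p\circ f^n$, then
$\phi_n/n\to\inf_p\frac1p\int\phi_p\,d\mu$ a.e. For $\phi_n=\log\|Df^n\|$ this
limit is $\Lu$.

{\it iii)} (Oseledets \cite{o}) If $\mu$ is hyperbolic, there is a measurable
$Df$-invariant splitting $T_xM=E^s_x\oplus E^u_x$, with projections $\pi^s_x$
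and $\pi^u_x$, such that a.e., as $j\to+\infty$,
$$
\tfrac1j\log\|D_xf^j\pi^s_x\|\to\ls,\qquad
\tfrac1j\log\|D_xf^{-j}\pi^u_x\|\to-\lu .
$$

{\it iv)} (Ruelle \cite{r}) The entropy is at most the sum of the positive
exponents. Applied to $f$ and $f^{-1}$, this shows that $h$ is finite, and that
$\Ls<0<\Lu$ if $h>0$.

{\it v)} (Brin and Katok \cite{bk}) For a continuous map of a compact metric
space and an ergodic measure with $0<h<\infty$, almost every $x$ satisfies
$$
\lim_{\delta\to0}\liminf_{n\to\infty}\frac{-\log\mu(B_n(x,\delta))}{n}
=\lim_{\delta\to0}\limsup_{n\to\infty}\frac{-\log\mu(B_n(x,\delta))}{n}=h.
$$

\smallskip
The first proposition tells us how long a small ball stays small.

\begin{proposition}\label{growth}
Let $\Lambda>\max(\Lu,0)$ and $\delta>0$. For a.e.\ $x$ and all small $r$,
$$
f^jB(x,r)\subset B(f^jx,\delta)\qquad\text{for }0\le j\le\Lambda^{-1}\log(1/r).
$$
\end{proposition}

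\begin{proof}
Take $\Lambda'$ with $\max(\Lu,0)<\Lambda'<\Lambda$. The functions
$$
\phi_n(x):=\sup\{\log\|D_yf^n\|\colon y\in B_n(x,\delta)\}
$$
are bounded and lower semicontinuous, and they form a subadditive sequence.
Choose $p$ with $\int\log\|Df^p\|\,d\mu<p\Lambda'$. Since $Df^p$ is uniformly
continuous, we may decrease $\delta$ so that $\int\phi_p\,d\mu<p\Lambda'$.
By~{\it ii)}, for a.e.\ $x$ there is $c$ such that
$e^{\phi_j(x)}\le ce^{\Lambda'j}$ for all $j\ge0$.

Let $r$ be so small that $cr^{1-\Lambda'/\Lambda}\le\delta$, and argue by
induction on $j$. The inclusions for the indices below $j$ say that
$B(x,r)\subset B_j(x,\delta)$. Therefore
$\|Df^j\|\le ce^{\Lambda'j}\le\delta/r$ on $B(x,r)$. The mean value inequality
along geodesics from $x$ gives the inclusion for $j$.
\end{proof}

The second says that a typical orbit does not repeat itself at time $k$, even
for a small fraction of $k$ steps.

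\begin{proposition}\label{repeat}
Let $f$ be any continuous map of a compact metric space, let $\mu$ be ergodic
with $0<h<\infty$, and let $0<\theta<1$. There are $\delta>0$, $k_0$ and a set
$Y$ of positive measure such that for all $z\in Y$ and $k\ge k_0$,
$$
d(f^iz,f^{i+k}z)\ge\delta\qquad\text{for some }0\le i<\theta k.
$$
\end{proposition}

\begin{proof}
Put $\eta:=\theta h/4$. By {\it v)} there are $\delta$, $N$ and a set $X$ of
positive measure such that
$$
e^{-(h+\eta)n}\le\mu(B_n(z,\delta))\le\mu(B_n(z,4\delta))\le e^{-(h-\eta)n}
\qquad(z\in X,\ n\ge N).
$$
For $k\ge N$ let $\ell:=\lceil\theta k\rceil\le k$ and
$E_k:=\{z\in X\colon f^kz\in B_\ell(z,\delta)\}$. Take a maximal family of
disjoint balls $B_k(z,\delta)$ with centers in $E_k$. It has at most
$e^{(h+\eta)k}$ members. By maximality, each $y\in E_k$ lies in
$B_k(z,2\delta)$ for one of the centers $z$. Both $y$ and $z$ belong to $E_k$,
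so for $0\le i<\ell$
$$
d(f^{k+i}y,f^{k+i}z)<\delta+d(f^iy,f^iz)+\delta<4\delta .
$$
Thus $y\in B_{k+\ell}(z,4\delta)$, and consequently
$$
\mu(E_k)\le e^{(h+\eta)k}e^{-(h-\eta)(1+\theta)k}\le e^{-\eta k}.
$$
For $k_0$ large, $Y:=X\setminus\bigcup_{k\ge k_0}E_k$ has positive measure.
\end{proof}

The third joins the past of one point to the future of another. A reader who
accepts the stable manifold theorem can obtain it, up to constant factors in
the radii, by intersecting the local unstable manifold of $a$ with the local
stable manifold of a nearby point $b$ of the same Pesin block. We give a direct
proof, so that nothing depends on that theorem.

\begin{proposition}\label{join}
Suppose that $f$ is $C^{1+\alpha}$, $0<\alpha\le1$, and that $\mu$ is
hyperbolic. Let $0<u<\lu$ and $0<s<-\ls$. There is a set $\Gamma$ of positive
measure such that for all $a,b\in\Gamma$ and all $n,m\ge1$,
$$
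f^{n+m}B(f^{-n}a,e^{-un})\cap B(f^mb,e^{-sm})\neq\emptyset .
$$
\end{proposition}

\begin{proof}
For $j\in\mathbb Z$ put $w_j:=\min(e^{uj},e^{-sj})$, and note that
$w_iw_j\le w_{i+j}$. By {\it iii)} the function
$$
C(x):=\sup_{j\ge0}\max\left(\frac{\|D_xf^j\pi^s_x\|}{w_j},
\frac{\|D_xf^{-j}\pi^u_x\|}{w_{-j}}\right)\ge1
$$
is finite a.e. Replacing $x$ by $fx$ shifts the index $j$ by one and conjugates
the projections by $D_xf$, whence
\begin{equation}\label{slow}
|\log C(fx)-\log C(x)|\le s+u+2\log\max\|(D_xf)^{\pm1}\| .
\end{equation}
By Birkhoff's theorem $\frac1i\log C(f^ix)$ converges a.e.\ as $i\to\pm\infty$,
and by Poincar\'e recurrence the limit is zero. Hence
$$
S(x):=\sum_{i\in\mathbb Z}C(f^ix)\,w_i^\alpha
$$
is finite a.e. Fix $S_0$ with $\mu\{S\le S_0\}>0$, and note that $C\le S$.

Since $f$ is $C^{1+\alpha}$, there are $K>0$ and $\delta_0<1$, smaller than the
injectivity radius, such that for $|v|\le\delta_0$
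\begin{equation}\label{taylor}
f(\exp_xv)=\exp_{fx}\big(D_xf(v+R_x(v))\big),\qquad|R_x(v)|\le K|v|^{1+\alpha},
\end{equation}
with $R_x$ continuous. Fix $0<\delta\le\delta_0/2$ with
$8KS_0^2\delta^\alpha\le1$.

\smallskip
{\it The set $\Gamma$.} Work in a compact piece of a coordinate patch which
meets $\{S\le S_0\}$ in positive measure, and identify its tangent spaces by
the coordinates. For any $\sigma>0$, a countable covering gives there a set
$\Gamma\subset\{S\le S_0\}$ of positive measure on which $x$ and $\pi^s_x$ vary
by less than $\sigma$. For $a,b\in\Gamma$ the map
$$
J:=\pi^s_b\pi^s_a+\pi^u_b\pi^u_a\colon T_aM\to T_bM
$$
sends $E^s_a$ into $E^s_b$ and $E^u_a$ into $E^u_b$. As $\sigma\to0$, both $J$
and the map $v\mapsto v':=\exp_b^{-1}\exp_av$ tend to the identity, uniformly
in $a$, $b$ and $|v|\le\delta$. We can thus fix $\sigma$ so that
$\|J^{\pm1}\|\le2$ and
$$
R_{a,b}(v):=J^{-1}(v'+R_b(v'))-v
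\quad\text{satisfies}\quad|R_{a,b}(v)|\le2K\delta^{1+\alpha}
\quad\text{for }|v|\le\delta .
$$

\smallskip
{\it The orbit.} Let $p_j:=f^ja$ for $-n\le j\le0$ and $p_j:=f^jb$ for
$1\le j\le m$. Put $A_0:=D_bf\circ J$ and $R_0:=R_{a,b}$. For $j\neq0$ put
$A_j:=D_{p_j}f$ and $R_j:=R_{p_j}$. Then for $-n\le j<m$ and $|v|\le\delta w_j$,
\begin{equation}\label{step}
f(\exp_{p_j}v)=\exp_{p_{j+1}}\big(A_j(v+R_j(v))\big),\qquad
|R_j(v)|\le2K(\delta w_j)^{1+\alpha}.
\end{equation}
Let $A_{j,i}\colon T_{p_i}M\to T_{p_j}M$ be the composition of the successive
maps $A_l$, or of their inverses if $j<i$, with $A_{i,i}=\mathrm{id}$. Set
$$
G_{j,i}:=A_{j,i}\pi^s_{p_i}\quad(i<j),\qquad
G_{j,i}:=-A_{j,i}\pi^u_{p_i}\quad(i\ge j).
$$
Then $\|G_{j,i}\|\le2S_0C(p_i)w_{j-i}$. If $A_0$ does not occur in $A_{j,i}$,
this follows from the definition of $C$. Otherwise $\pm G_{j,i}$ equals
$$
(D_bf^j\pi^s_b)\,J\,(D_{p_i}f^{-i}\pi^s_{p_i})\quad\text{or}\quad
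(D_af^j\pi^u_a)\,J^{-1}(D_{p_i}f^{-i}\pi^u_{p_i}),
$$
and its norm is at most $S_0w_j\cdot2\cdot C(p_i)w_{-i}$.

Consider the compact convex set of sequences $(v_j)_{-n\le j\le m}$ with
$v_j\in T_{p_j}M$ and $|v_j|\le\delta w_j$. The continuous map
$$
(Tv)_j:=\sum_{i=-n}^{m-1}G_{j,i}R_i(v_i)
$$
sends this set into itself, because $w_{j-i}w_i\le w_j$ gives
\begin{equation}\label{self}
|(Tv)_j|\le4KS_0\delta^{1+\alpha}w_j\sum_iC(p_i)w_i^\alpha
\le8KS_0^2\delta^{1+\alpha}w_j\le\delta w_j .
\end{equation}
By Brouwer's theorem it has a fixed point $v$. Now $G_{j+1,i}=A_jG_{j,i}$ for
$i\ne j$, and $G_{j+1,j}=A_j(G_{j,j}+\mathrm{id})$. It follows that
$v_{j+1}=A_j(v_j+R_j(v_j))$. By \eqref{step} the points $\exp_{p_j}v_j$ form an
orbit. It starts in $B(f^{-n}a,e^{-un})$ and ends in $B(f^mb,e^{-sm})$.
\end{proof}

\section{Statement of results}

The following theorem contains Theorem~1 of \cite{stv}.

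\begin{theorem}\label{thm1}
Let $\mu$ be an ergodic invariant probability measure of a diffeomorphism $f$
of a compact Riemannian manifold.

If $f$ is $C^1$ and $h_\mu(f)>0$, then for $\mu$-almost every $x$
$$
\liminf_{r\to0}\frac{\tau(B(x,r))}{\log1/r}\ge\frac1\Lu-\frac1\Ls .
$$

If $f$ is $C^{1+\alpha}$ and $\mu$ is hyperbolic, then for $\mu$-almost
every $x$
$$
\limsup_{r\to0}\frac{\tau(B(x,r))}{\log1/r}\le\frac1\lu-\frac1\ls .
$$
\end{theorem}

On a surface, positive entropy forces one exponent of each sign, by {\it iv)}.
The two bounds then agree, and we recover the following result of
\cite{stv,ot}.

\begin{corollary}
If $f$ is a $C^{1+\alpha}$ diffeomorphism of a compact surface and $\mu$ is
ergodic with positive entropy, then for $\mu$-almost every $x$
$$
\lim_{r\to0}\frac{\tau(B(x,r))}{\log1/r}=\frac1\lu-\frac1\ls .
$$
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm1}]
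Write $t:=\log(1/r)$. We begin with the first statement. Fix $0<\theta<1$,
$\Lambda_+>\Lu$ and $\Lambda_->-\Ls$, and take $\delta$, $k_0$ and $Y$ from
Proposition~\ref{repeat}. Let $x$ be typical and $r$ small. Put
$n:=\lfloor t/\Lambda_+\rfloor$, and use {\it i)} to choose $m$ with
$$
\frac{t}{(1+\theta)\Lambda_-}\le m\le\frac t{\Lambda_-},\qquad
z:=f^{-m}x\in Y.
$$
Proposition~\ref{growth}, applied to $f$ and to $f^{-1}$, gives
$$
f^jB(x,r)\subset B(f^jx,\delta/2)\qquad\text{for }-m\le j\le n .
$$
Suppose that $y$ and $f^ky$ both lie in $B(x,r)$, with $k\ge1$. Since $h>0$,
the typical point $x$ is not periodic, so by continuity $k\ge k_0$ once $r$ is
small. For $-m\le j\le n-k$ the point $f^{j+k}y=f^j(f^ky)$ is within $\delta/2$
of both $f^{j+k}x$ and $f^jx$. In other words,
$$
d(f^iz,f^{i+k}z)<\delta\qquad\text{for }0\le i\le m+n-k .
$$
Since $z\in Y$, this forces $m+n-k<\theta k$. Hence
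$\tau(B(x,r))\ge(m+n)/(1+\theta)$, and
$$
\liminf_{r\to0}\frac{\tau(B(x,r))}{\log1/r}\ge
\frac1{(1+\theta)^2}\left(\frac1{\Lambda_+}+\frac1{\Lambda_-}\right).
$$
Let $\theta\to0$, $\Lambda_+\to\Lu$ and $\Lambda_-\to-\Ls$ along sequences.

For the second statement, fix $\e>0$, $0<u<\lu$ and $0<s<-\ls$, and take
$\Gamma$ from Proposition~\ref{join}. For typical $x$ and small $r$, fact
{\it i)} provides integers
$$
n\in[t/u,(1+\e)t/u],\qquad m\in[t/s,(1+\e)t/s]
$$
such that $a:=f^nx$ and $b:=f^{-m}x$ belong to $\Gamma$. The two balls in
Proposition~\ref{join} are now centered at $x$ and have radius at most $r$.
Therefore
$$
\tau(B(x,r))\le n+m\le(1+\e)\left(\frac1u+\frac1s\right)\log\frac1r .
$$
Let $\e\to0$, $u\to\lu$ and $s\to-\ls$ along sequences.
\end{proof}

\section{Application to maps with singularities}\label{sing}

It is noted in \cite{stv}, without details, that \eqref{main} persists for maps
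with singularities of the type studied in \cite{ks}. We give a precise version.

Let $f$ be a diffeomorphism between open subsets of $M$ of full measure, with
$\mu$ invariant and ergodic. By $f^k(A)$ we mean the image of the part of $A$
on which $f^k$ is defined. Suppose there is a Borel function
$\rho\colon M\to(0,1)$, smaller than the injectivity radius, such that
$\log\rho\in L^1(\mu)$ and, for a.e.\ $x$:
\begin{itemize}
\item $f$ and $f^{-1}$ are defined on $B(x,\rho(x))$, and their derivatives are
bounded there by $1/\rho(x)$;
\item \eqref{taylor} holds at $x$ with $\delta_0=\rho(x)$ and $K=1/\rho(x)$.
\end{itemize}
These conditions hold, for example, if the first two derivatives of $f^{\pm1}$
are bounded by a negative power of the distance to the singular set, and the
logarithm of that distance is integrable. One takes for $\rho$ a small multiple
of a high power of the distance. For the lower bound we also assume the
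consequences of Ruelle's inequality listed in {\it iv)}; see \cite{ks} for this
inequality in the presence of singularities.

\begin{proposition}
Under these assumptions both statements of Theorem~\ref{thm1} hold.
\end{proposition}

\begin{proof}
Facts {\it i)--iii)} remain valid, and $\log\rho(f^jx)=o(|j|)$ a.e.\ by
Birkhoff's theorem. Every iterate of $f$ is continuous near a typical point.
It is therefore enough to extend the three propositions of Section~2.

In Proposition~\ref{growth} take $\delta\le1$, and use the radius
$\delta\rho(f^jx)$ at time $j$, both in the definition of $\phi_n$ and in the
induction. The supremum defining $\phi_n$ can be taken over points of a fixed
countable dense set, so $\phi_n$ is measurable. Moreover $\phi_p$ is at most
$-\sum_{0\le j<p}\log\rho\circ f^j$ and decreases to $\log\|Df^p\|$ as
$\delta\to0$. Monotone convergence then gives $\int\phi_p\,d\mu<p\Lambda'$ for
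small $\delta$. We can choose $c$ with
$e^{\phi_j(x)}\le c\rho(f^jx)e^{\Lambda'j}$ for all $j$, and the induction is
unchanged.

Apply Proposition~\ref{repeat}, with $\theta/2$, to the shift on
$M^{\mathbb N}$ with the metric $\sup_i2^{-i}d(x_i,y_i)$ and the image of $\mu$
under $x\mapsto(f^ix)_{i\ge0}$. This system is isomorphic to $(f,\mu)$. Two
sequences at distance at least $\delta$ differ by at least $\delta$ in one of
their first $q$ coordinates, where $q$ depends only on $\delta$. The conclusion
for $f$ follows as soon as $k\ge\max(k_0,2q/\theta)$.

In Proposition~\ref{join}, the right side of \eqref{slow} is integrable, so
$\log C(f^ix)=o(|i|)$ as before. Divide the $i$th term of $S(x)$ by
$\rho(f^ix)$; the sum stays finite a.e. Take $\delta$ with
$8S_0^2\delta^\alpha\le1$, and require also that $\rho$ vary on $\Gamma$ by a
factor at most $3/2$. Since $w_j\le S_0\rho(p_j)$, we have
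$\delta w_j\le\rho(p_j)/2$, and \eqref{step} holds with $1/\rho(p_j)$ in place
of $K$. These factors are absorbed by the new sum $S$, so \eqref{self} holds
with $K=1$. The rest of the proof is the same.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acs} V.~Afraimovich, J.-R.~Chazottes and B.~Saussol,
\emph{Pointwise dimensions for Poincar\'e recurrences associated with maps and
special flows}, Discrete Contin. Dyn. Syst. \textbf{9} (2003), 263--280.

\bibitem{bs} L.~Barreira and B.~Saussol,
\emph{Hausdorff dimension of measures via Poincar\'e recurrence},
Comm. Math. Phys. \textbf{219} (2001), 443--463.

\bibitem{bk} M.~Brin and A.~Katok, \emph{On local entropy}, in Geometric
Dynamics (Rio de Janeiro, 1981), Lecture Notes in Math. \textbf{1007},
Springer, 1983, 30--38.

\bibitem{hy} N.~Haydn and F.~Yang,
\emph{Entry times distribution for mixing systems}, arXiv:1412.4197.

\bibitem{k} A.~Katok,
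\emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms},
Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{ks} A.~Katok and J.-M.~Strelcyn, with F.~Ledrappier and F.~Przytycki,
\emph{Invariant Manifolds, Entropy and Billiards; Smooth Maps with
Singularities}, Lecture Notes in Math. \textbf{1222}, Springer, 1986.

\bibitem{kif} Y.~Kifer,
\emph{Characteristic exponents of dynamical systems in metric spaces},
Ergodic Theory Dynam. Systems \textbf{3} (1983), 119--127.

\bibitem{kin} J.~F.~C.~Kingman,
\emph{The ergodic theory of subadditive stochastic processes},
J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem{ot} K.~Oliveira and X.~Tian,
\emph{Non-uniform hyperbolicity and non-uniform specification},
Trans. Amer. Math. Soc. \textbf{365} (2013), 4371--4392; arXiv:1102.1652.

\bibitem{o} V.~I.~Oseledets, \emph{A multiplicative ergodic theorem},
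Trans. Moscow Math. Soc. \textbf{19} (1968), 197--231.

\bibitem{pal} K.~J.~Palmer,
\emph{Exponential dichotomies, the shadowing lemma and transversal homoclinic
points}, Dynamics Reported \textbf{1} (1988), 265--306.

\bibitem{per} O.~Perron,
\emph{\"Uber Stabilit\"at und asymptotisches Verhalten der L\"osungen eines
Systems endlicher Differenzengleichungen},
J. Reine Angew. Math. \textbf{161} (1929), 41--64.

\bibitem{p} Ya.~B.~Pesin,
\emph{Families of invariant manifolds corresponding to nonzero characteristic
exponents}, Math. USSR-Izv. \textbf{10} (1976), 1261--1305.

\bibitem{r} D.~Ruelle,
\emph{An inequality for the entropy of differentiable maps},
Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{stv0} B.~Saussol, S.~Troubetzkoy and S.~Vaienti,
\emph{Recurrence, dimensions and Lyapunov exponents},
J. Statist. Phys. \textbf{106} (2002), 623--634.

\bibitem{stv} B.~Saussol, S.~Troubetzkoy and S.~Vaienti,
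\emph{Recurrence and Lyapunov exponents},
Mosc. Math. J. \textbf{3} (2003), 189--203; arXiv:math/0205169.

\bibitem{v} P.~Varandas,
\emph{Entropy and Poincar\'e recurrence from a geometrical viewpoint},
Nonlinearity \textbf{22} (2009), 2365--2375; arXiv:0809.2938.

\end{thebibliography}

\end{document}
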